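\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\wz}{\widetilde}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Planar $BD$-extension domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded simply connected planar domain is an extension domain for the functions of bounded deformation exactly when its complement is quasiconvex. More generally, let $\A$ be a first order $\mathbb C$-elliptic operator. Every bounded planar $BV^{\A}$- or $W^{\A,1}$-extension domain is a $BV$- or $W^{1,1}$-extension domain, respectively, and the converse holds for finitely connected domains. Unless $\A$ is equivalent to the full gradient, the converse fails for a countably connected domain.
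\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A_1,A_2$ be real matrices of the same size, and let
\[
\A u=A_1\partial_1u+A_2\partial_2u
\]
act on $\rr^N$-valued functions. For a domain $\Omega\subset\rr^2$ and $1\le p<\infty$, put
\begin{align*}
W^{\A,p}(\Omega)&=\{u\in L^p(\Omega,\rr^N)\mid \A u\in L^p\},\\
BV^{\A}(\Omega)&=\{u\in L^1(\Omega,\rr^N)\mid \A u\text{ is a finite measure}\},
\end{align*}
normed by $\|u\|_{L^p}+\|\A u\|_{L^p}$ and $\|u\|_{L^1}+|\A u|(\Omega)$. The main example is the symmetric gradient $\frac12(\nabla u+\nabla u^T)$. For it $W^{\A,1}$ and $BV^\A$ are the spaces $LD$ and $BD$ of plasticity theory \cite{TS}.

If $Y$ is any of these spaces, then $\Omega$ is a \emph{$Y$-extension domain} when each $u\in Y(\Omega)$ is the restriction of some $Eu\in Y(\rr^2)$ with $\|Eu\|_{Y(\rr^2)}\le C\|u\|_{Y(\Omega)}$. The operator $E$ need not be linear. We always assume that $\A$ is \emph{$\mathbb C$-elliptic}: $\xi_1A_1+\xi_2A_2$ is injective on $\mathbb C^N$ for all $\xi\in\mathbb C^2\setminus\{0\}$. The symmetric gradient has this property. For the other elliptic operators not even a disk is a $W^{\A,1}$-extension domain; see \cite{GR}.

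For $1<p<\infty$ one has $W^{\A,p}(\rr^2)=W^{1,p}(\rr^2,\rr^N)$. Hence the $W^{\A,p}$-extension domains are the $W^{1,p}$-extension domains on which Korn's inequality for $\A$ holds. In the simply connected case the former property is characterized in \cite{VGL}, \cite{J}, \cite{S} and \cite{KRZ1}, and for the latter see \cite{JK} and \cite{DG}.

At $p=1$ this reduction is ruled out by Ornstein's non-inequality \cite{O}. The scalar problem is solved. Koskela, Miranda and Shanmugalingam \cite{KMS}, building on \cite{BM}, characterized the bounded simply connected $BV$-extension domains, and Koskela, Rajala and Zhang \cite{KRZ2} did the same for $W^{1,1}$. For general $\A$, Gmeineder and Rai\c t\u a \cite{GR} adapted the method of Jones to obtain an extension operator on Lipschitz domains, and Diening and Gmeineder \cite{DG} identified the traces on NTA domains with Ahlfors regular boundary. As far as we know, a necessary and sufficient condition has been missing for all operators other than the gradient, even for $BD$ and Jordan domains. We give one here.

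\begin{thm}\label{thm:main}
Let $\Omega\subset\rr^2$ be a bounded simply connected domain.
\begin{enumerate}[(1)]
\item $\Omega$ is a $BV^\A$-extension domain if and only if $\rr^2\setminus\Omega$ is quasiconvex, that is, any $x,y\in\rr^2\setminus\Omega$ are joined by a curve $\gamma\subset\rr^2\setminus\Omega$ of length at most $C|x-y|$.
\item $\Omega$ is a $W^{\A,1}$-extension domain if and only if such curves can be chosen with $\cH^1(\gamma\cap\partial\Omega)=0$.
\end{enumerate}
In both cases there is a linear extension operator.
\end{thm}

The conditions in (1) and (2) are those that characterize $BV$-extension domains in \cite{KMS} and $W^{1,1}$-extension domains in \cite[Theorem 1.1]{KRZ2}. Thus Theorem~\ref{thm:main} is a consequence of the following comparison. Here and below, $(X,X^\A)$ stands for either $(BV,BV^\A)$ or $(W^{1,1},W^{\A,1})$.

\begin{thm}\label{thm:compare}
Let $\Omega\subset\rr^2$ be a bounded domain.
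\begin{enumerate}[(1)]
\item If $\Omega$ is an $X^\A$-extension domain, then it is an $X$-extension domain.
\item If $\Omega$ is a finitely connected $X$-extension domain, then it admits a bounded linear extension operator for $X^\A$.
\end{enumerate}
\end{thm}

Scalar results now carry over to finitely connected domains, for instance the description of $W^{1,1}$-extension domains among $BV$-extension domains in \cite[Theorem 1.4]{GBR}. From \cite[Corollary 1.4]{KRZ2} we obtain the following.

\begin{cor}
For a Jordan domain $\Omega\subset\rr^2$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\Omega$ is a $BD$-extension domain.
\item $\Omega$ is an $LD$-extension domain.
\item $\rr^2\setminus\overline\Omega$ is quasiconvex.
\end{enumerate}
\end{cor}

Say that $\A$ is \emph{of gradient type} if $(a,b)\mapsto A_1a+A_2b$ is injective. Then $|\A u|$ is pointwise comparable to $|\nabla u|$, and the two extension properties agree on every domain. For all other operators, finite connectivity cannot be relaxed even to countable connectivity.

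\begin{thm}\label{thm:example}
There is a $W^{1,1}$- and $BV$-extension domain $\Omega$, obtained from the unit disk by removing the origin and a sequence of disjoint closed squares converging to it, with the following property. If $\A$ is not of gradient type, then the inequality
\[
\|u\|_{L^2(\Omega)}\le C\|u\|_{W^{\A,1}(\Omega)}
\]
fails, and $\Omega$ is neither a $W^{\A,1}$- nor a $BV^\A$-extension domain.
\end{thm}

We do not obtain a geometric description of the infinitely connected $BD$-extension domains.

We end the introduction with an outline of the proofs. Sufficiency is proven in Section~\ref{sec:suff}. We use a conformal dyadic decomposition as in \cite{KRZ2}, with averages replaced by projections onto the null space of $\A$ as in \cite{BDG} and \cite{GR}. Telescoping then reduces the problem to extending one fixed sequence of scalar functions.

Necessity is the main difficulty. The scalar arguments find short curves among the level sets of an extension, and $\A u$ gives no control on the level sets of $u$. Our substitute is Theorem~\ref{thm:ring}. It says that if $U$ takes different constant values on two continua, then a truncation of the harmonic condenser potential has gradient dominated by $\A U$ in every convex integral. This is a version of the Gehring--Hayman theorem \cite{GH}. It is related by duality to theorems of Zobin \cite{Z} on bounded higher derivatives and of Smith, Stolyarov and Volberg \cite{SSV} on bounded holomorphic derivatives, which we do not use. Our proof restricts $dU$ to one side of a short crosscut, which creates a dislocation. In Section~\ref{sec:nec} we break a general function into pieces to which Theorem~\ref{thm:ring} applies. The example in Section~\ref{sec:example} is built from iterated laminates, in the spirit of \cite{CFM}.

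\section{Preliminaries}

We identify $\rr^2$ with $\mathbb C$. We write $a\ls b$ for $a\le Cb$, and $a\sim b$ when $a\ls b\ls a$. The constants may depend on $\A$, and in Sections~\ref{sec:suff} and~\ref{sec:nec} also on $\Omega$. For a disk, square or interval $B$, the concentric dilate by the factor $\lambda$ is $\lambda B$. The open $r$-neighborhood of a set $F$ is $F^r$. A domain is finitely connected if its complement in the Riemann sphere $\widehat{\mathbb C}$ has finitely many components.

\subsection{Poincar\'e inequalities}

Let $\cN$ be the space of distributions $P$ on $\rr^2$ with $\A P=0$. Parts (1) and (2) of the next lemma are in \cite[Sections 2 and 3]{BDG}. Part (3) follows from \cite[Theorem 1.1]{GR} by mollification.

\begin{lem}\label{lem:known}
Let $B$ be a disk of radius $r$.
\begin{enumerate}[(1)]
\item $\cN$ is a finite dimensional space of polynomials.
\item The $L^2(B)$-orthogonal projection $\Pi_B$ onto $\cN$ is bounded on $L^1(B)$, uniformly in $B$, and
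\[
\|u-\Pi_Bu\|_{L^1(B)}\ls r\,|\A u|(B)\qquad\text{for }u\in BV^\A(B).
\]
\item Restriction to $B$ maps $BV^\A(\rr^2)$ boundedly into $L^2(B)$ and compactly into $L^1(B)$.
\end{enumerate}
\end{lem}

Since the degrees of the polynomials in $\cN$ are bounded,
\begin{equation}\label{eq:inverse}
\sup_{\lambda B}|P|\le \frac{C(\lambda)}{|B|}\int_B|P|\,dx\qquad\text{for }P\in\cN.
\end{equation}
The next three lemmas follow by chaining Lemma~\ref{lem:known} (2). They are proven in the Appendix.

\begin{lem}\label{lem:poincare}
Let $F$ be connected, $\diam F\le\lambda r$ and $u\in BV^\A(F^r)$. Then some $P\in\cN$ satisfies
\[
\|u-P\|_{L^1(F^{r/2})}\le C(\lambda)\,r\,|\A u|(F^r).
\]
\end{lem}

\begin{lem}\label{lem:point}
If $u\in X^\A(\rr^2\setminus\{p\})$, then $u\in X^\A(\rr^2)$ with the same norm.
\end{lem}

The third lemma is an $L^1$-form of the familiar lower bound for the energy of a dislocation; compare \cite{GLP}.

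\begin{lem}\label{lem:period}
Let $\omega=\omega_1dx_1+\omega_2dx_2$ be a bounded, smooth, closed $\rr^N$-valued form on the annulus $\mathcal A=\{r<|x-p|<3r\}$. Then
\[
r\,\Big|\int_{|x-p|=2r}\omega\Big|\ls\int_{\mathcal A}|A_1\omega_1+A_2\omega_2|\,dx.
\]
\end{lem}

\subsection{Conformal maps}

We use the Koebe distortion theorem \cite[Chapter 1]{P} in the following form. If $f$ is univalent in a simply connected domain $D$, $F\subset D$ is compact and $z_0\in F$, then
\[
|f'(z)|\sim|f'(z_0)|\quad\text{and}\quad|f(z)-f(z')|\sim|f'(z_0)||z-z'|\qquad\text{for }z,z'\in F,
\]
with constants depending only on $D$ and $F$. We also need a standard length--area estimate.

\begin{lem}\label{lem:la}
Let $J\subset\rr$ be measurable, let $I$ be an interval of length at most $2$, and let $f$ be univalent near $J\times I$. Suppose that $0<r<R$ and that, for each $x\in J$, the curve $f(\{x\}\times I)$ meets both $\overline B(p,r)$ and $\rr^2\setminus B(p,R)$. Then $|J|\le4\pi/\log(R/r)$.
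\end{lem}

\begin{proof}
Let $\rho(w)=|w-p|^{-1}$ for $r<|w-p|<R$ and $\rho=0$ elsewhere. For $x\in J$, the Cauchy--Schwarz inequality gives $\log^2(R/r)\le2\int_I\rho(f)^2|f'|^2\,dy$. Integrate over $J$ and use $\int\rho^2=2\pi\log(R/r)$.
\end{proof}

\section{Sufficiency for finitely connected domains}\label{sec:suff}

In this section we prove Theorem~\ref{thm:compare} (2). Let $\Omega$ be a bounded finitely connected $X$-extension domain.

The Sobolev embedding in the plane gives $\|g\|_{L^2(\Omega)}\ls\|g\|_{X(\Omega)}$. By smooth approximation this holds for all $g\in BV(\Omega)$, also when $X=W^{1,1}$. Taking $g=\chi_U$, we find $a_0>0$ such that
\begin{equation}\label{eq:iso}
|U|^{1/2}\ls\cH^1(\partial U\cap\Omega)\qquad\text{for open $U\subset\Omega$ with }|U|\le a_0.
\end{equation}

\subsection{Decomposition of a collar}

Let $K$ be a component of $\widehat{\mathbb C}\setminus\Omega$ that is not a point. Take a conformal map $\phi$ of the unit disk onto $\widehat{\mathbb C}\setminus K$, and set $\varphi(z)=\phi(e^{2\pi iz})$ for $z=x+iy$, $y>0$. Then $\varphi$ is $1$-periodic and injective modulo $1$, and $\varphi(z)$ approaches $K$ as $y\to0$.

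Fix $y_0=2^{-k_0}\le2^{-5}$ so small that the \emph{collar} $\varphi(\{0<y<16y_0\})$ lies in $\Omega$, has area at most $a_0$, and has positive distance from the other components and from their collars.

Below, $I$ and $J$ are dyadic arcs of $\rr/\mathbb Z$ of length at most $y_0$. Let $x_I$ be the midpoint of $I$, and let $\hat I$ be its parent if $|I|<y_0$. Put $z_I=x_I+i|I|$, $\ell_I=|I||\varphi'(z_I)|$ and
\begin{align*}
T_I&=\{|x-x_I|<\tfrac34|I|,\ \tfrac12|I|<y<2|I|\},\\
T_I^*&=\{|x-x_I|<2|I|,\ \tfrac18|I|<y<4|I|\}.
\end{align*}
The sets $\varphi(T_I^*)$ have bounded overlap, and $z_{\hat I}\in\overline T_I$. By Koebe's theorem, $\varphi$ is biLipschitz on $T_I^*$ up to the factor $\ell_I/|I|$. In particular $\ell_{\hat I}\sim\ell_I\ls1$.

\begin{lem}\label{lem:decay}
There is $\alpha>0$ such that $\ell_J\ls(|J|/|I|)^\alpha\ell_I$ whenever $J\subset I$.
\end{lem}

\begin{proof}
Let $I'$ be one of the two arcs of length $|I|$ adjacent to $I$. The image of $I'\times\{|I|\}$ lies in $B(\varphi(z_I),C\ell_I)$. Apply Lemma~\ref{lem:la}, scaled by $|I|$. It gives $C'$ such that, for at least half of the points $x\in I'$, the image of $\{x\}\times(0,2|I|)$ stays in $B(\varphi(z_I),C'\ell_I)$. This disk has area $\ls\ell_I^2$. By the Cauchy--Schwarz inequality, one of these images has length $\ls\ell_I$.

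Choosing such a segment on each side of $I$, we get a rectangle containing $I\times(0,2|I|)$ whose image $U$ satisfies $\cH^1(\partial U\cap\Omega)\ls\ell_I$. The boxes $J\times(|J|,2|J|)$, $J\subset I$, are disjoint and their images have area $\sim\ell_J^2$. Hence \eqref{eq:iso} yields
\[
\sum_{J\subset I}\ell_J^2\le C_1\ell_I^2
\]
for every $I$, with $C_1>1$.

Now let $I=I_0\supset I_1\supset\dots\supset I_k=J$ be consecutive generations, and put $s_j=\ell_{I_j}^2+\dots+\ell_{I_k}^2$. Then $s_j\le C_1(s_j-s_{j+1})$ for $j<k$. Therefore $\ell_J^2=s_k\le(1-1/C_1)^kC_1\ell_I^2$.
\end{proof}

Take nonnegative $\beta_1\in C_c^\infty(-\frac34,\frac34)$ and $\beta_2\in C_c^\infty(\frac12,2)$ with $\sum_{n\in\mathbb Z}\beta_1(x-n)=1$ and $\sum_{n\in\mathbb Z}\beta_2(2^ny)=1$ for $y>0$. Define $\psi_I\in C_c^\infty(\varphi(T_I))$ by
\[
\psi_I(\varphi(z))=\beta_1\Big(\frac{x-x_I}{|I|}\Big)\,\beta_2\Big(\frac y{|I|}\Big).
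\]
Then $|\nabla\psi_I|\ls1/\ell_I$. The sum $\zeta_K=\sum_I\psi_I$ equals $1$ on $\varphi(\{0<y\le y_0\})$, and its gradient has compact support in $\Omega$. Set
\[
\Theta_I=\sum_{J\subset I}\psi_J .
\]

\begin{lem}\label{lem:atoms}
There is a constant $\lambda$ such that each $\Theta_I$ has an extension $\wz\Theta_I\in X(\rr^2)$ with
\[
0\le\wz\Theta_I\le1,\qquad\spt\wz\Theta_I\subset B(\varphi(z_I),\lambda\ell_I),\qquad\|\wz\Theta_I\|_{X(\rr^2)}\ls\ell_I.
\]
\end{lem}

\begin{proof}
We have $\diam\varphi(T_J)\ls\ell_J$ and $z_{\hat J}\in\overline T_J$. So, by Lemma~\ref{lem:decay}, $\Theta_I$ vanishes outside a disk $B=B(\varphi(z_I),C\ell_I)$.

Let $J\subsetneq I$. If $T_J$ meets no $T_{J'}$ with $J'\not\subset I$, then $\Theta_I=1$ on $\varphi(T_J)$. Otherwise $J$ is within distance $C|J|$ of an endpoint of $I$, and each generation contains only boundedly many such $J$. Each of them, and $I$ itself, contributes at most $C\ell_J$ to $\|\nabla\Theta_I\|_{L^1(\Omega)}$. Lemma~\ref{lem:decay} now gives $\|\Theta_I\|_{W^{1,1}(\Omega)}\ls\ell_I$.

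Extend $\Theta_I$ by the hypothesis on $\Omega$, and truncate the extension to $[0,1]$. Then multiply it by a cutoff function that equals $1$ on $B$, is supported in $2B$ and has gradient $\ls1/\ell_I$.
\end{proof}

The functions $\wz\Theta_I$ are fixed from now on.

\subsection{Definition of the extension}

Let $u\in X^\A(\Omega)$. Apply Lemma~\ref{lem:poincare} with $F=\varphi(\overline T_I)$ and $r=c\ell_I$, where $c$ is so small that $F^r\subset\varphi(T_I^*)$. Put $B_I=B(\varphi(z_I),c'\ell_I)$, where $c'$ is so small that $F^{r/2}$ contains $B_I$, and also $B_{\hat I}$ if $|I|<y_0$. Let $P_I=\Pi_{B_I}u$.

Comparing $P_I$ and $P_{\hat I}$ with the polynomial from Lemma~\ref{lem:poincare}, and using \eqref{eq:inverse}, we obtain
\begin{align}
\|u-P_I\|_{L^1(\varphi(T_I))}&\ls\ell_I\,|\A u|(\varphi(T_I^*)),\label{eq:p1}\\
\sup_{B(\varphi(z_I),\lambda\ell_I)}|P_I-P_{\hat I}|&\ls\ell_I^{-1}|\A u|(\varphi(T_I^*))\qquad\text{if }|I|<y_0.\label{eq:p2}
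\end{align}
With the convention $P_{\hat I}=0$ for $|I|=y_0$, define
\begin{equation}\label{eq:operator}
E_Ku=\sum_I\psi_I\,(u-P_I)+\sum_I\wz\Theta_I\,(P_I-P_{\hat I}).
\end{equation}

For a scalar function $\eta$ and $P\in\cN$ we have $\A(\eta P)=A_1P\,\partial_1\eta+A_2P\,\partial_2\eta$. Thus \eqref{eq:p1}, \eqref{eq:p2} and Lemma~\ref{lem:atoms} show that both terms with index $I$ belong to $X^\A(\rr^2)$, and have norm $\ls|\A u|(\varphi(T_I^*))$ if $|I|<y_0$. The finitely many terms with $|I|=y_0$ have norm $\ls\|u\|_{X^\A(\Omega)}$. By bounded overlap, the series converge absolutely in $X^\A(\rr^2)$, and $E_K$ is a bounded linear operator.

In $\Omega$ both sums are locally finite, and
\[
\sum_I\Theta_I(P_I-P_{\hat I})=\sum_J\psi_J\sum_{I\supset J}(P_I-P_{\hat I})=\sum_J\psi_JP_J.
\]
Hence $E_Ku=\zeta_Ku$ in $\Omega$.

\subsection{Conclusion of the proof}

The function $(1-\sum_K\zeta_K)u$ vanishes near every component of $\widehat{\mathbb C}\setminus\Omega$ that is not a point. Its zero extension $E_0u$ therefore belongs to $X^\A$ on the complement of a finite set. By Lemma~\ref{lem:point} and a partition of unity, it belongs to $X^\A(\rr^2)$, with norm $\ls\|u\|_{X^\A(\Omega)}$. The operator $E_0+\sum_KE_K$ is the required linear extension operator. \qed

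\section{Hyperbolic geodesics in ring domains}\label{sec:ring}

The following theorem takes the place of the coarea formula.

\begin{thm}\label{thm:ring}
There is an absolute constant $\epsilon_0>0$, and for each $R>1$ a constant $C_0=C_0(\A,R)$, such that the following holds. Let $F_0,F_1\subset B(0,R)$ be disjoint continua with $\overline B(0,1)\subset F_0$ and
\begin{equation}\label{eq:close}
\dist(F_0,F_1)\le\epsilon_0\min\{\diam F_0,\diam F_1\}.
\end{equation}
Let $v\in\rr^N$ be a unit vector, and let $U\in C_c^\infty(B(0,R),\rr^N)$ equal $0$ near $F_0$ and $v$ near $F_1$. Then there is a Lipschitz function $w\colon B(0,R)\to[0,1]$ with $w=0$ on $F_0$ and $w=1$ on $F_1$ such that
\[
\int_{B(0,R)}\Phi(|\nabla w|)\,dx\le\int_{\rr^2}\Phi(C_0|\A U|)\,dx
\]
for every convex $\Phi\colon[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$.
\end{thm}

\subsection{The ring domain}

To keep the point at infinity out of the way, we invert. Let $\iota(x)=1/x$ and $\wz U=U\circ\iota$. The function $\wz U$ is smooth on $\mathbb C$ and vanishes near $0$.

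Exactly one component $G$ of $\widehat{\mathbb C}\setminus(\iota(F_0)\cup\iota(F_1))$ has boundary meeting both continua. It is a ring domain contained in $B(0,1)$. Its complementary components $K_0,K_1$ satisfy $\partial K_j\subset\iota(F_j)\subset K_j$.

Uniformizing $G$, we get $T>0$ and a holomorphic map $f$ of the strip $\rr\times(-1,1)$ onto $G$ that is $T$-periodic and injective modulo $T$. We arrange that $f(x+iy)$ approaches $K_1$ as $y\to1$ and $K_0$ as $y\to-1$. The curve $f(\rr)$ is the closed hyperbolic geodesic of $G$.

Define $h(f(x+iy))=y$, and put $h=-1$ on $K_0$ and $h=1$ on $K_1$. Then $h$ is continuous on $\widehat{\mathbb C}$, and $\int_G|\nabla h|^2=2T$.

Let $d=\dist(F_0,F_1)$, and pick $p\in F_1$ at distance $d$ from $F_0$. By \eqref{eq:close}, the circle $\partial B(p,s)$ meets both continua when $d<s<d/(2\epsilon_0)$. So $h\circ\iota$ has oscillation $2$ on this circle. The Cauchy--Schwarz inequality and the conformal invariance of the Dirichlet integral give
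\[
2T\ge\int_d^{d/(2\epsilon_0)}\frac{4}{2\pi s}\,ds=\frac2\pi\log\frac1{2\epsilon_0}.
\]
Put $M=3\cdot10^6$, and fix $\epsilon_0$ so small that this forces $T\ge2M+2$. By Koebe's theorem, for every $t\in\rr$,
\begin{equation}\label{eq:koebe}
|f'(x+iy)|\sim|f'(t)|\qquad\text{when }|x-t|\le2M+2\text{ and }|y|\le\tfrac12,
\end{equation}
with an absolute constant.

\subsection{The local estimate}

\begin{lem}\label{lem:local}
For every $t\in\rr$ there is an open set $D\subset f((t-M,t+M)\times(-1,1))$ such that
\[
|D|\ls|f'(t)|^2\qquad\text{and}\qquad\int_{\iota(D)}|\A U|\,dx\gs|f'(t)|.
\]
\end{lem}

\begin{proof}
We may assume that $t=0$. Write $\ell=|f'(0)|$. Choose $b\in(\frac12,1)$ such that $\wz U\circ f$ equals $v$ near the line $y=b$ and $0$ near the line $y=-b$. The map $f$ is univalent near the rectangle $\mathcal R=[-M,M]\times[-b,b]$.

Let $\lambda$ be the infimum of $\diam f(\gamma)$ over the curves $\gamma\subset\mathcal R$ that join the two vertical sides. Then $0<\lambda\le2$. Fix such a curve $\gamma$ and a point $p$ with $f(\gamma)\subset\overline B(p,2\lambda)$. Each segment $\sigma_x=\{x\}\times[-b,b]$, $|x|\le M$, meets $\gamma$.

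\smallskip
\noindent{\bf Step 1: $\lambda\sim\ell$.}
The segment $[-M,M]$ and \eqref{eq:koebe} give $\lambda\ls\ell$. By Koebe's theorem, the images of $[-2,-1]$ and $[1,2]$ are at distance at least $2c\ell$ from each other, with $c>0$ absolute. So one of these intervals, say $J$, has $f(J)\cap B(p,c\ell)=\emptyset$. If $2\lambda<c\ell$, then Lemma~\ref{lem:la} gives $1\le4\pi/\log(c\ell/2\lambda)$. In either case $\lambda\gs\ell$.

\smallskip
\noindent{\bf Step 2: a short crosscut.}
Put $r=\lambda/300$. We claim that $\diam f(\sigma_s)<r$ for some $s\in(-M,M)$. Otherwise every $f(\sigma_x)$, $|x|<M$, has length at least $r$ inside $B(p,3\lambda)$, because it meets $\overline B(p,2\lambda)$. Then the Cauchy--Schwarz inequality gives
\[
2Mr^2\le2\int_{\mathcal R\cap f^{-1}(B(p,3\lambda))}|f'|^2\le18\pi\lambda^2 .
\]
This says that $M\le9\pi\cdot300^2$, which is false.

\smallskip
\noindent{\bf Step 3: a closed form with nonzero period.}
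Let $q=f(s)$ and $B=B(q,100r)$, so that $f(\sigma_s)\subset B(q,r)$. The segment $\sigma_s$ divides $\mathcal R$ into two closed rectangles $\mathcal R^-$ and $\mathcal R^+$. Let $O^\pm$ be the component of $\mathcal R^\pm\cap f^{-1}(B)$ that contains $\sigma_s$.

Suppose that $O^-$ and $O^+$ both met a vertical side of $\mathcal R$. Then their union would contain a curve joining these sides whose image has diameter at most $2\lambda/3$, against the definition of $\lambda$. By symmetry we may thus assume that $O=O^+$ does not meet $\sigma_M$. Set
\[
D=f(O\cap\operatorname{int}\mathcal R^+).
\]
Then $D\subset B$, so $|D|\ls\ell^2$.

The set $\partial D\cap B$ is contained in the union of $f(\sigma_s)$ and the images of the horizontal sides of $\mathcal R$. Near the latter, $d\wz U=0$. Hence
\[
\wz\omega=\chi_D\,d\wz U
\]
is a smooth closed form on the annulus $\mathcal A=\{r<|x-q|<100r\}$.

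To compute its period, take $\eta\in C_c^\infty(B)$ that is radial about $q$ and equals $1$ near $\overline B(q,r)$. Up to sign, the period is $\int_{\mathcal A}d\eta\wedge\wz\omega$. The form
\[
\theta=\chi_O\,(\eta\circ f)\,d(\wz U\circ f)
\]
is smooth on $\mathcal R^+$, since $\eta\circ f$ vanishes near the relative boundary of $O$. It vanishes on the horizontal sides and on $\sigma_M$, and it equals $d(\wz U\circ f)$ on $\sigma_s$. By Stokes' theorem,
\[
\int_{\mathcal A}d\eta\wedge\wz\omega=\int_{\mathcal R^+}d\theta=\pm\int_{\sigma_s}d(\wz U\circ f)=\pm v.
\]

\smallskip
\noindent{\bf Step 4: back to the original plane.}
We claim that $\iota(\mathcal A)$ contains an annulus $\{\rho<|x-p'|<3\rho\}$ with $\rho\ge r$ that separates the two boundary circles of $\iota(\mathcal A)$. Recall that $|q|<1$ and $r\le1/150$.

If $|q|<10r$, take the image of $\{11r<|x|<33r\}$, for which $\rho=1/(33r)$. If $|q|\ge10r$, take $p'=1/q$ and $\rho=r/(|q|(|q|-r))$. Indeed, $|1/x-1/q|\le\rho$ when $|x-q|\le r$, while for $|x-q|\ge100r$ we have
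\[
\Big|\frac1x-\frac1q\Big|\ge\frac{100r}{|q|(|q|+100r)}\ge3\rho.
\]

On this annulus the form $\iota^*\wz\omega=\chi_{\iota(D)}\,dU$ is bounded, smooth and closed, and its period is $\pm v$. Lemma~\ref{lem:period} gives $\int_{\iota(D)}|\A U|\gs\rho\ge r\sim\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ring}}

Define
\[
w=\max\{0,\min\{1,h\circ\iota+\tfrac12\}\}.
\]
This function is Lipschitz on $B(0,R)$ and has the required values on $F_0$ and $F_1$.

Divide $[0,T]$ into equal intervals $I_j$ of length between $2M+2$ and $4M+4$. Let $t_j$ be the midpoint of $I_j$, put $\ell_j=|f'(t_j)|$, and let $D_j$ be the set given by Lemma~\ref{lem:local} for $t_j$. The sets
\[
D_j'=\iota(D_j)\cap B(0,R)
\]
are pairwise disjoint. In $B(0,R)$, the gradient of $w$ vanishes almost everywhere outside the sets
\[
V_j=\iota\big(f(I_j\times[-\tfrac12,\tfrac12])\big)\cap B(0,R).
\]
On $\{1\le|x|\le R\}$ we have $R^{-2}\le|\iota'|\le1$. Thus \eqref{eq:koebe} and Lemma~\ref{lem:local} give $C_1=C_1(\A,R)$ such that, with $m_j=C_1\ell_j^2$,
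\[
|V_j|\le m_j,\qquad|D_j'|\le m_j,\qquad|\nabla w|\le\frac{C_1}{\ell_j}\ \text{ on }V_j,\qquad\int_{D_j'}|\A U|\ge\frac{\ell_j}{C_1}.
\]
Put $C_0=C_1^3$. Since $\Phi$ is nondecreasing and $\Phi(0)=0$, Jensen's inequality yields
\[
\int_{V_j}\Phi(|\nabla w|)\le m_j\Phi\Big(\frac{C_1}{\ell_j}\Big)\le m_j\Phi\Big(\frac1{m_j}\int_{D_j'}C_0|\A U|\Big)\le\int_{D_j'}\Phi(C_0|\A U|).
\]
Summing over $j$ completes the proof. \qed

\section{Necessity for arbitrary domains}\label{sec:nec}

In this section we prove Theorem~\ref{thm:compare} (1). Let $\Omega$ be a bounded $X^\A$-extension domain.

\subsection{Whitney squares}

Let $\cW$ be the standard Whitney decomposition of $\Omega$ into closed dyadic squares \cite[Chapter VI]{St}. The side lengths $\ell(Q)$ of touching squares differ by a factor of at most $4$, and the squares $Q^*=\frac98Q\subset\Omega$ have bounded overlap. Call two squares \emph{adjacent} if they have a segment in common. This makes $\cW$ a connected, locally finite graph.

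Let $\kappa=\min\{\epsilon_0/13,1/100\}$. Take a smooth partition of unity $\{\psi_Q\}$ on $\Omega$ with $\spt\psi_Q\subset(1+\kappa)Q$ and $|\nabla\psi_Q|\ls1/\ell(Q)$. Then $\psi_Q=1$ near the square $Q^\flat=(1-5\kappa)Q$.

For adjacent $Q,Q'$, let $s(Q,Q')$ be the segment from $Q^\flat$ to $Q'^\flat$ that meets $Q\cap Q'$ perpendicularly at its midpoint. Near this segment $\psi_Q+\psi_{Q'}=1$, and its length is at most $13\kappa\min\{\ell(Q),\ell(Q')\}$.

Fix $Q_0\in\cW$. After a translation and a dilation, $\overline B(0,1)\subset Q_0^\flat$. Choose $R$ with $\overline\Omega\subset B(0,R-2)$. We have
\begin{equation}\label{eq:globalP}
\|u\|_{L^1(\Omega)}\ls|\A u|(\Omega)\qquad\text{for $u\in X^\A(\Omega)$ vanishing on }B(0,1).
\end{equation}
Otherwise there are such functions $u_n$ with $\|u_n\|_{L^1(\Omega)}=1$ and $|\A u_n|(\Omega)\to0$. By the extension property and Lemma~\ref{lem:known} (3), a subsequence converges in $L^1(\Omega)$ to a nonzero $u$ with $\A u=0$. But $u$ is locally a polynomial and vanishes on $B(0,1)$, so $u=0$.

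\begin{lem}\label{lem:zero}
If $g\in X(\Omega)$ has mean zero on every $Q^\flat$, then its zero extension belongs to $X(\rr^2)$ and has norm $\ls|Dg|(\Omega)$.
\end{lem}

\begin{proof}
The Poincar\'e inequality on $Q^*$ gives $\|\psi_Qg\|_{X(\rr^2)}\ls|Dg|(Q^*)$. So $\sum_Q\psi_Qg$ converges absolutely in $X(\rr^2)$.
\end{proof}

Let $Y$ be the space of functions $c\colon\cW\to\rr$ with $c(Q_0)=0$ and finite norm
\[
\|c\|_Y=\sum_{\{Q,Q'\}\text{ adjacent}}\cH^1(Q\cap Q')\,|c(Q)-c(Q')|.
\]
Convergence in $Y$ implies pointwise convergence. Put $\Psi c=\sum_Qc(Q)\psi_Q$. Two touching squares are adjacent or have a common neighbor, and hence
\begin{equation}\label{eq:Psi}
\|\nabla\Psi c\|_{L^1(\Omega)}\ls\|c\|_Y.
\end{equation}

\subsection{Simple families}

Call a nonempty family $\cS\subset\cW\setminus\{Q_0\}$ \emph{simple} if $\chi_{\cS}\in Y$ and both $\cS$ and $\cW\setminus\cS$ are connected. The next lemma is a discrete form of the reduction to sets in \cite{BM}, combined with the decomposition into simple sets in \cite{ACMM}.

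\begin{lem}\label{lem:simple}
Every $c\in Y$ can be written as $c=\sum_kt_k\chi_{\cS_k}$, where the families $\cS_k$ are simple and $\sum_k|t_k|\|\chi_{\cS_k}\|_Y\le3\|c\|_Y$.
\end{lem}

\begin{proof}
Suppose first that $c=\chi_{\mathcal E}$ with $\mathcal E$ connected. Let $\cT_0,\cT_1,\dots$ be the components of $\cW\setminus\mathcal E$, with $Q_0\in\cT_0$. Each of them is adjacent to $\mathcal E$. So the families $\cW\setminus\cT_0,\cT_1,\cT_2,\dots$ are simple, and
\[
\chi_{\mathcal E}=\chi_{\cW\setminus\cT_0}-\sum_{j\ge1}\chi_{\cT_j}.
\]
The norms of the terms add up to $\|\chi_{\mathcal E}\|_Y$.

An arbitrary indicator function in $Y$ is the sum of the indicators of its components. A function with values in $\delta\mathbb Z$ equals
\[
\delta\sum_{k\ge1}\big(\chi_{\{c\ge k\delta\}}-\chi_{\{c\le-k\delta\}}\big).
\]
In both cases the norms again add up exactly. Thus functions with values in $\delta\mathbb Z$ have a decomposition with constant $1$.

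For general $c\ne0$, put $c_{\delta,\theta}=\delta\lfloor c/\delta+\theta\rfloor$, where $0\le\theta<1$. Let $d$ and $d_\theta$ be the increments of $c$ and $c_{\delta,\theta}$ along an edge. Then $|d-d_\theta|\le\delta$ and $\int_0^1|d_\theta|\,d\theta=|d|$. Hence
\[
\int_0^1|d-d_\theta|\,d\theta\le\min\{\delta,2|d|\}.
\]
By dominated convergence, there are $\delta$ and $\theta$ with $\|c-c_{\delta,\theta}\|_Y\le\frac12\|c\|_Y$. Decompose $c_{\delta,\theta}$, whose norm is at most $\frac32\|c\|_Y$, and repeat the procedure with the remainder.
\end{proof}

\begin{lem}\label{lem:extendsimple}
If $\cS$ is simple, then $\Psi\chi_{\cS}$ has an extension in $X(\rr^2)$ with norm $\ls\|\chi_{\cS}\|_Y$.
\end{lem}

\begin{proof}
Write $g=\Psi\chi_{\cS}$ and $\cT=\cW\setminus\cS$, and fix a unit vector $v\in\rr^N$. By \eqref{eq:Psi} and \eqref{eq:globalP}, $\|gv\|_{W^{\A,1}(\Omega)}\ls\|\chi_{\cS}\|_Y$. Extending $gv$ and multiplying by a fixed cutoff function, we obtain $U\in X^\A(\rr^2)$ with
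\[
U=gv\ \text{ in }\Omega,\qquad\spt U\subset B(0,R-1),\qquad|\A U|(\rr^2)\ls\|\chi_{\cS}\|_Y.
\]

Fix adjacent squares $Q_1\in\cS$ and $Q_2\in\cT$. Exhaust $\cS$ by increasing finite connected families $\cS_n\ni Q_1$, and $\cT$ by increasing finite connected families $\cT_n\ni Q_0,Q_2$. Let $F_1^n$ be the union of the squares $Q^\flat$ and the segments $s(Q,Q')$ with $Q,Q'\in\cS_n$. Define $F_0^n$ in the same way from $\cT_n$.

These sets are continua in $\Omega$, and $\overline B(0,1)\subset F_0^n$. Moreover $U=v$ near $F_1^n$ and $U=0$ near $F_0^n$. The squares $Q_1^\flat$ and $Q_2^\flat$ show that \eqref{eq:close} holds. So Theorem~\ref{thm:ring} applies to a sufficiently fine mollification $U_n$ of $U$. Let $w_n$ be the resulting function.

Taking $\Phi(t)=t$, we get $\|\nabla w_n\|_{L^1(B(0,R))}\ls\|\chi_{\cS}\|_Y$. A subsequence converges in $L^1(B(0,R))$ to a function $w$ with
\[
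|Dw|(B(0,R))\ls\|\chi_{\cS}\|_Y,\qquad w=g\ \text{ on every }Q^\flat.
\]
If $X=W^{1,1}$, then $\A U\in L^1$. Taking $\Phi(t)=(t-s)^+$ and applying Jensen's inequality to the mollification, we find that
\[
\sup_n\int_{B(0,R)}(|\nabla w_n|-s)^+\,dx\le\int_{\rr^2}(C_0|\A U|-s)^+\,dx\longrightarrow0\qquad\text{as }s\to\infty.
\]
So the gradients $\nabla w_n$ are equi-integrable, and $w\in W^{1,1}(B(0,R))$.

In both cases $w\in X(B(0,R))$. Since $w=0$ on $B(0,1)$, the Poincar\'e inequality gives $\|w\|_{X(B(0,R))}\ls\|\chi_{\cS}\|_Y$. Let $\eta\in C_c^\infty(B(0,R))$ equal $1$ on $\Omega$. By Lemma~\ref{lem:zero}, the function $\eta w-\chi_\Omega(w-g)$ is the required extension.
\end{proof}

\subsection{Conclusion of the proof}

Let $g\in X(\Omega)$, and let $c(Q)$ be the mean of $g$ on $Q^\flat$. Constants extend, and $|c(Q_0)|\ls\|g\|_{L^1(\Omega)}$, so we may assume that $c(Q_0)=0$. The Poincar\'e inequality on the squares $Q^*$ gives $\|c\|_Y\ls|Dg|(\Omega)$. Also $\|\Psi c\|_{L^1(\Omega)}\ls\|g\|_{L^1(\Omega)}$. By \eqref{eq:Psi} and Lemma~\ref{lem:zero}, the zero extension of $g-\Psi c$ has norm $\ls|Dg|(\Omega)$ in $X(\rr^2)$.

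Write $c=\sum_kt_k\chi_{\cS_k}$ as in Lemma~\ref{lem:simple}, and let $g_k$ be the extension of $\Psi\chi_{\cS_k}$ from Lemma~\ref{lem:extendsimple}. The series $\sum_kt_kg_k$ converges absolutely in $X(\rr^2)$, its sum has norm $\ls|Dg|(\Omega)$, and it equals $\Psi c$ in $\Omega$. Adding the two extensions, we obtain a bounded extension of $g$.

This completes the proof of Theorem~\ref{thm:compare}, and with it that of Theorem~\ref{thm:main}. \qed

\section{A countably connected example}\label{sec:example}

Theorem~\ref{thm:example} rests on the following construction, which does not involve $\A$.

\begin{lem}\label{lem:block}
Let $Q$ be an open square with sides parallel to the axes, and let $\epsilon>0$. There are a finite union $H\subset Q$ of disjoint closed squares and functions $p,q\in C_c^\infty(Q)$ with the following properties.
\begin{enumerate}[(1)]
\item $p$ does not vanish identically on $Q\setminus H$, and
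\[
\|p\|_{L^1}+\|q\|_{L^1}+\|\partial_2p\|_{L^1}+\|\partial_1q\|_{L^1}+\|\partial_1p-\partial_2q\|_{L^1(Q\setminus H)}\le\epsilon\|p\|_{L^2(Q\setminus H)}.
\]
\item Every $g\in W^{1,1}(Q\setminus H)$ has an extension $\wz g\in W^{1,1}(Q)$ with
\[
\|\nabla\wz g\|_{L^1(Q)}\le C\|\nabla g\|_{L^1(Q\setminus H)},
\]
where $C$ is an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1: the construction.}
Assume that $Q$ is centered at the origin. Fix a nonzero $\phi\in C_c^\infty(Q)$, and let $p_0(x)=\phi(x_1/\delta,x_2)$ with $0<\delta<1$. Then $\|p_0\|_{L^1}+\|\partial_2p_0\|_{L^1}$ is a constant multiple of $\delta$, while $\|p_0\|_{L^2}$ is a constant multiple of $\delta^{1/2}$. Put $\gamma_0=\partial_1p_0$. Fix first $\delta$ and then an integer $k\ge1$ so that
\begin{equation}\label{eq:start}
\|p_0\|_{L^1}+\|\partial_2p_0\|_{L^1}+(9/10)^k\|\gamma_0\|_{L^1}\le\tfrac\epsilon4\|p_0\|_{L^2}.
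\end{equation}

Let $\tau>0$ be a small number, to be chosen in Step 2. Write $Z(t)=t([0,\frac14]+\mathbb Z)$. Let $\rho\ge0$ be a smooth $1$-periodic function with mean $1$ and support in $Z(1)$, and let $r$ be a periodic primitive of $\rho-1$.

For $j=1,\dots,k$, suppose that $\gamma_{j-1}\in C_c^\infty(Q)$ has been defined. For $0<\delta_j'<\delta_j$, put
\begin{align*}
\gamma_j^*&=\rho(x_1/\delta_j)\,\gamma_{j-1},&p_j&=\delta_j\,r(x_1/\delta_j)\,\gamma_{j-1},\\
\gamma_j'&=\rho(x_2/\delta_j')\,\gamma_j^*,&q_j&=-\delta_j'\,r(x_2/\delta_j')\,\gamma_j^*.
\end{align*}
Then $\partial_1p_j-\partial_2q_j=\gamma_j'-\gamma_{j-1}+e_j$, where
\[
e_j=\delta_j\,r(x_1/\delta_j)\,\partial_1\gamma_{j-1}+\delta_j'\,r(x_2/\delta_j')\,\partial_2\gamma_j^*.
\]
Choose first $\delta_j$ and then $\delta_j'$ so small that the following conditions hold.
\begin{itemize}
\item The functions $p_j$, $q_j$, $\partial_2p_j$, $\partial_1q_j$ and $e_j$ are bounded by $\tau$.
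\item $\|\gamma_j'\|_{L^1}\le1.001\,\|\gamma_{j-1}\|_{L^1}$.
\item If $j=1$, then $\|p_0\|_{L^2(Q\setminus(Z(\delta_1)\times\rr))}\ge\frac34\|p_0\|_{L^2}$.
\item If $j>1$, then $10\delta_j\le\min\{s_{j-1},\dist(\spt\gamma_{j-1},H_{j-1})\}$, where $s_{j-1}$ and $H_{j-1}$ come from the previous stage.
\end{itemize}
The second and third conditions can be met because rapidly oscillating periodic functions converge weakly to their means.

Let $O_j=\{\gamma_j'\ne0\}$. This set is open, and
\begin{equation}\label{eq:nested}
\overline O_j\subset\spt\gamma_{j-1}\cap\big(Z(\delta_j)\times Z(\delta_j')\big).
\end{equation}
Consider the squares of a grid of mesh $3s_j$ that are contained in $O_j$. Write each of them as $3S$, where $S$ is a closed square of side $s_j$, and let $H_j$ be the union of these squares $S$. As $s_j\to0$, the share of $\|\gamma_j'\|_{L^1}$ carried by $H_j$ tends to $1/9$. Fix $s_j$ so that this share is at least $0.11$.

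Finally let $\gamma_j=\eta_j\gamma_j'$, where $\eta_j\in C_c^\infty(O_j\setminus H_j)$, $0\le\eta_j\le1$, is chosen so that $\|\gamma_j'-\gamma_j\|_{L^1(Q\setminus H_j)}\le\tau$. Then $\|\gamma_j\|_{L^1}\le\frac9{10}\|\gamma_{j-1}\|_{L^1}$.

After $k$ stages, put
\[
H=\bigcup_{j=1}^kH_j,\qquad p=\sum_{j=0}^kp_j,\qquad q=\sum_{j=1}^kq_j.
\]
Since $\overline O_{j+1}\subset O_j\setminus H_j$, all the removed squares are disjoint.

\smallskip
\noindent{\bf Step 2: proof of (1).}
We have
\[
\partial_1p-\partial_2q=\gamma_k+\sum_{j=1}^k(\gamma_j'-\gamma_j+e_j).
\]
By \eqref{eq:start}, the left side of the inequality in (1) is at most $\frac\epsilon4\|p_0\|_{L^2}+C(Q)k\tau$. On the other hand $H\subset O_1\subset Z(\delta_1)\times\rr$, so
\[
\|p\|_{L^2(Q\setminus H)}\ge\tfrac34\|p_0\|_{L^2}-C(Q)k\tau.
\]
Thus (1) holds when $\tau$ is small enough.

\smallskip
\noindent{\bf Step 3: proof of (2).}
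For a square $S$ of stage $j$, let
\[
V_S=\operatorname{int}(3S)\setminus(S\cup\overline O_{j+1}),\qquad O_{k+1}=\emptyset.
\]
The sets $V_S$ are pairwise disjoint and lie in $Q\setminus H$. We claim that the trace of $g$ on $\partial S$ satisfies
\begin{equation}\label{eq:trace}
\inf_{c\in\rr}\int_{\partial S}|g-c|\,d\cH^1\le CI,\qquad I=\int_{V_S}|\nabla g|\,dx.
\end{equation}
Given this, Gagliardo's theorem \cite{G} provides a function in $W^{1,1}(\operatorname{int}S)$ with the same trace whose gradient has $L^1$-norm at most $CI$. Filling in every square in this way proves (2).

For $j=k$, inequality \eqref{eq:trace} is the usual trace inequality. Let $j<k$. By scaling we may assume that $S=[-1,1]^2$. Call a vertical line \emph{good} if it avoids the first factor of the product set in \eqref{eq:nested} for the index $j+1$. Define good horizontal lines through the second factor. Inside $\operatorname{int}(3S)\setminus S$, good lines stay in $V_S$. We use a representative of $g$ that is absolutely continuous on almost all horizontal and vertical lines.

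The good lines have coordinates filling at least half of $(2,3)$ and of $(-3,-2)$. By Fubini's theorem, four good lines bound a rectangle with boundary $\Gamma\subset3S\setminus2S$ on which $g$ has variation at most $CI$. So $|g-c|\le CI$ on $\Gamma$ for some constant $c$. Integrating along the good horizontal lines from the right side of $S$ to $\Gamma$, we get
\begin{equation}\label{eq:good}
\int_{\{y\in(-1,1)\text{ good}\}}|g(1,y)-c|\,dy\le CI.
\end{equation}

Now divide $(-1,1)$ into equal intervals $J$ whose length is between one and two periods of the second factor. At least half of each $J$ is good. By the last condition in Step 1, the square $Q_J=(1,1+|J|)\times J$ lies in $V_S$. The trace inequality on $Q_J$ gives $\int_J|g(1,y)-c_J|\,dy\le C\int_{Q_J}|\nabla g|$ for some constant $c_J$. Hence
\[
\int_J|g(1,y)-c|\,dy\le C\int_{\{y\in J\text{ good}\}}|g(1,y)-c|\,dy+C\int_{Q_J}|\nabla g|\,dx.
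\]
Summing over $J$ and using \eqref{eq:good} bounds the integral over the right side of $S$. The other three sides are treated in the same way, with the same $c$. This proves \eqref{eq:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose open squares $Q_n$, with disjoint closures in $B(0,\frac12)\setminus\{0\}$, that converge to the origin. Let $H^n$, $p^n$ and $q^n$ be given by Lemma~\ref{lem:block} for $Q_n$ and $\epsilon=1/n$. Put
\[
\Omega=B(0,1)\setminus\Big(\{0\}\cup\bigcup_nH^n\Big).
\]

By Lemma~\ref{lem:block} (2), each $g\in W^{1,1}(\Omega)$ extends to a function $\wz g\in W^{1,1}_{\rm loc}(B(0,1)\setminus\{0\})$ with $\|\nabla\wz g\|_{L^1}\le C\|\nabla g\|_{L^1(\Omega)}$. Integration along radii gives $\|\wz g\|_{L^1}\le C\|g\|_{W^{1,1}(\Omega)}$. A point is removable for $W^{1,1}$ and the disk is an extension domain. So $\Omega$ is a $W^{1,1}$-extension domain, and hence also a $BV$-extension domain by \cite[Lemma 2.4]{KMS}.

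Suppose that $\A$ is not of gradient type, so that $A_1a+A_2b=0$ for some $(a,b)\ne0$. By ellipticity, $a$ and $b$ are linearly independent. The functions $u_n=ap^n+bq^n$ satisfy
\[
\A u_n=A_1a\,(\partial_1p^n-\partial_2q^n)+A_2a\,\partial_2p^n+A_1b\,\partial_1q^n.
\]
Lemma~\ref{lem:block} (1) therefore gives
\[
\|u_n\|_{W^{\A,1}(\Omega)}\ls\frac1n\|p^n\|_{L^2(\Omega)}\ls\frac1n\|u_n\|_{L^2(\Omega)},
\]
and $\|u_n\|_{L^2(\Omega)}\ne0$. Thus the Sobolev inequality fails on $\Omega$. By Lemma~\ref{lem:known} (3), $\Omega$ is neither a $W^{\A,1}$- nor a $BV^\A$-extension domain.
\end{proof}

\appendix

\section{Auxiliary lemmas}

We start with a chain estimate. Let $B_1,\dots,B_m$ be disks of radius $r$ whose consecutive centers are at distance at most $r$. Let $u_j\in BV^\A(B_j)$ satisfy $u_j=u_{j+1}$ on $B_j\cap B_{j+1}$. Each of these intersections contains a disk of radius $r/2$. Applying Lemma~\ref{lem:known} (2) and \eqref{eq:inverse} there, and summing over $j$, we get
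\begin{equation}\label{eq:chain}
\sup_{B_m}|\Pi_{B_1}u_1-\Pi_{B_m}u_m|\le\frac{C(m)}r\sum_{j=1}^m|\A u_j|(B_j).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
Take a maximal $r/4$-separated subset of $F$. It has at most $C(\lambda)$ points. The disks of radius $r$ centered at these points cover $F^{r/2}$ and lie in $F^r$. Since $F$ is connected, any two of them are linked by a chain as above. Let $P=\Pi_Bu$ for one of these disks $B$, and combine \eqref{eq:chain} with Lemma~\ref{lem:known} (2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Let $p=0$. For $k\ge0$, apply Lemma~\ref{lem:poincare} to the circle $F_k$ of radius $2^{-k}$ with $r=\frac9{10}2^{-k}$. This gives $P_k\in\cN$ and overlapping annuli $\mathcal A_k=F_k^{r/2}$ such that
\[
\|u-P_k\|_{L^1(\mathcal A_k)}\ls2^{-k}m_k,\qquad m_k=|\A u|(F_k^r),\qquad\sum_km_k<\infty.
\]
By \eqref{eq:inverse}, $|P_k-P_{k+1}|\ls2^k(m_k+m_{k+1})$ on $B(0,2^{1-k})$. So on this disk
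\[
|P_k|\ls\sup_{B(0,2)}|P_0|+\sum_{j\le k}2^jm_j=o(2^k).
\]
Hence $\|u\|_{L^1(\mathcal A_k)}=o(2^{-k})$.

Let $\eta_k$ be a smooth function that rises from $0$ to $1$ across $\mathcal A_k$, with $|\nabla\eta_k|\ls2^k$. Then $\eta_ku\to u$ in $L^1$, and $\A(\eta_ku)$ converges in total variation to the measure $\A u$ on $\rr^2\setminus\{0\}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:period}]
Let $B_1,\dots,B_{13}\subset\mathcal A$ be the disks of radius $r$ centered at $13$ equally spaced points of the circle $|x-p|=2r$, in counterclockwise order, and put $B_{14}=B_1$. Consecutive centers are at distance less than $r$. Choose primitives $u_j$ of $\omega$ on $B_j$ with $u_j=u_{j+1}$ on $B_j\cap B_{j+1}$.

Then $\A u_j=A_1\omega_1+A_2\omega_2$, and $u_{14}=u_1+b$, where $b$ is the integral of $\omega$ over the circle. Constants belong to $\cN$, so $\Pi_{B_1}u_{14}-\Pi_{B_1}u_1=b$. The lemma now follows from \eqref{eq:chain}.
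\end{proof}

\end{document}
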